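\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\fB{\mathfrak{B}}
\def\bY{\mathbf{Y}}
\def\e{\varepsilon}

\begin{document}

\title[The Besicovitch--Federer theorem in Banach spaces]{Occupation measures of random fields and the Besicovitch--Federer theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A75, 46B09, 60G17, 60G60}
\keywords{Projection theorem, purely unrectifiable sets, occupation measure, isonormal process, subspaces of $L^0$, prevalence}

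\begin{abstract}
The Besicovitch--Federer theorem says that almost every $d$-dimensional projection of a purely $d$-unrectifiable subset of $\R^n$ of finite $\cH^d$-measure is Lebesgue null. For bounded projections it is known to fail in every infinite-dimensional Banach space. We allow all random linear maps that are continuous in probability, and prove that a separable Banach space has such a map for which the theorem holds if and only if it is isomorphic to a subspace of $L^0$. In Hilbert space the rotation-invariant Gaussian projection works: it sends the Hausdorff measure of the rectifiable part of a set to an absolutely continuous measure, and that of the purely unrectifiable part to a singular one. The main tool is a theorem on occupation measures of random fields in the critical dimension which assumes only two-point estimates. We also determine, in every separable Banach space, the sets of finite measure whose prevalent bounded projection is null.
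\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the problem of extending the Besicovitch--Federer projection theorem to infinite dimensions. Besicovitch \cite{Bes} in the plane, and Federer \cite{Fed47} in general, proved that a Borel set $E\subset\R^n$ with $\cH^d(E)<\infty$ is purely $d$-unrectifiable exactly when its orthogonal projection on almost every $d$-plane has measure zero. White \cite{White} later derived the general case from the planar one. In an infinite-dimensional Hilbert space the $d$-planes carry no invariant probability measure, so the meaning of ``almost every projection'' is part of the problem.

The known results on linear projections are negative. De Pauw \cite{DP} found a purely $1$-unrectifiable set of finite length in $\ell^2$ whose projection has positive length for a set of directions that is not Aronszajn null. Bate, Cs\"ornyei and Wilson \cite{BCW} constructed, in every infinite-dimensional separable Banach space, such a set whose image under \emph{every} nonzero bounded functional has positive length. The positive result of Bate \cite{Bate} gives up linearity: under a lower density assumption, a typical $1$-Lipschitz map sends a purely unrectifiable set to a null set. Two questions remain. Is there any notion of a random \emph{linear} projection for which the theorem is true, and if so in which spaces? And if only bounded projections are admitted, which sets have almost all projections null?

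We answer both questions. For the first we admit every random linear map $X$ into $\R^d$ that is continuous in probability. The standard example consists of $d$ independent isonormal processes on a Hilbert space; its law is invariant under all rotations. A realization of $X$ is only determined $\cH^d$-almost everywhere on $E$. We therefore read ``the projection is null'' as ``the image of $\cH^d|_E$ is singular'', which is an equivalent statement when the map is bounded. Theorem \ref{Th:Lp} shows that in this sense the full Besicovitch--Federer theorem holds in Hilbert space and in $L^p$, $1<p<2$, for every $d$ and with no density assumption. Theorem \ref{Th:class} shows that a separable Banach space has a random projection annihilating all purely unrectifiable sets of finite measure if and only if it embeds linearly in $L^0$. Thus $L^1$ has one, while $c_0$ and $\ell^p$, $p>2$, have none. The second question is more elementary and is answered in Theorem \ref{Th:prev}.

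The image of $\cH^d|_E$ is the occupation measure of a random field whose index set and state space have the same dimension. For fractional Brownian motion this critical case was treated by Talagrand \cite{Tal95,Tal98}, and for a large class of Gaussian fields by Dalang, Mueller and Xiao \cite{DMX}. They cover the range by balls whose radii are chosen, point by point, at scales where the oscillation is unusually small. Finding these scales requires a decomposition of the field into independent frequency bands, which is not available on a general set. We also let each point choose its own scales, but ask much less of them, and we add one independent coordinate to the field. This places the occupation measure in $\R^{d+1}$ on a set of $\sigma$-finite $\cH^d$-measure. By freezing $d$ of the coordinates we then show that a rectifiable piece of this measure would produce a rectifiable piece of $E$. The Euclidean theorem in codimension one finishes the proof. Reducing the projection theorem to a lower-dimensional case is in the spirit of \cite{White}.

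Section \ref{sec:occ} contains the general result on random fields, Theorem \ref{Th:main}. Section \ref{sec:ex} applies it to isonormal and stable processes and to anisotropic Gaussian fields. The two questions on Banach spaces are settled in Section \ref{sec:banach}.

\section{Occupation measures in critical dimension}\label{sec:occ}

Fix an integer $d\ge1$ and a complete separable metric space $(T,\rho)$. We write $B(t,r)$ for closed balls, $\lambda_d$ for Lebesgue measure, $\cH^d$ for Hausdorff measure and $f_*\mu$ for the image of a measure $\mu$ under a map $f$. For measures on $\R^d$, the words singular and absolutely continuous refer to $\lambda_d$.

A set is \emph{$d$-rectifiable} if, up to an $\cH^d$-null set, it is covered by countably many Lipschitz images of compact subsets of $\R^d$. It is \emph{purely $d$-unrectifiable} if it meets every such image in an $\cH^d$-null set. A Borel set $E$ of $\sigma$-finite $\cH^d$-measure is the disjoint union of a $d$-rectifiable Borel set $E_r$ and a purely $d$-unrectifiable Borel set $E_u$. We use the classical theorem in the following form.

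\begin{theorem}[{\cite[Theorem 18.1]{Mat}}]\label{Th:BF}
Let $n>d$, and let $S\subset\R^n$ be $\cH^d$-measurable, of $\sigma$-finite $\cH^d$-measure and purely $d$-unrectifiable. Then the orthogonal projection of $S$ on almost every $d$-dimensional subspace has $\cH^d$-measure zero.
\end{theorem}

Let $Y=\{Y(t),t\in T\}$ be a real random field. We make two assumptions, both on the law of a single increment.
\begin{enumerate}
\item[{\bf (A1)}] $\displaystyle\eta_1(K):=\sup_{s\neq t}\bP\big(|Y(s)-Y(t)|>K\rho(s,t)\big)\to0$ as $K\to\infty$.
\item[{\bf (A2)}] $\displaystyle\eta_2(\e):=\sup_{s\neq t}\bP\big(|Y(s)-Y(t)|\le\e\rho(s,t)\big)\to0$ as $\e\to0$.
\end{enumerate}
By {\bf (A1)} the field is continuous in probability, so it has a jointly measurable version, and we always take one. For a finite Borel measure $\mu$ on $T$, two such versions agree $\bP\otimes\mu$-a.e. Hence they give the same occupation measure $Y_*\mu$ a.s. The law of this measure depends only on the finite-dimensional distributions of the field.

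Let $\bY=(Y_1,\dots,Y_{d+1})$ consist of independent copies of $Y$. Let $O$ be an independent Haar-distributed orthogonal matrix of order $d+1$, and let $\pi:\R^{d+1}\to\R^d$ delete the last coordinate. Define
\begin{equation}\label{e:X}
X(t)=\pi\, O\,\bY(t),\qquad t\in T.
\end{equation}

\begin{theorem}\label{Th:main}
Assume {\bf (A1)} and {\bf (A2)}. Let $E\subset T$ be a purely $d$-unrectifiable Borel set with $\cH^d(E)<\infty$. Then $X_*(\cH^d|_E)$ is singular a.s.
\end{theorem}

For Gaussian fields the extra coordinate and the rotation disappear from the statement.

\begin{corollary}\label{Co:main}
Let $X=(X_1,\dots,X_d)$ be a centered Gaussian field on $T$ with i.i.d.\ components such that
\[
c\rho(s,t)\le\|X_1(s)-X_1(t)\|_{L^2}\le C\rho(s,t)
\]
for some constants $c,C>0$. Let $E$ be as in Theorem \ref{Th:main}.
\begin{itemize}
\item[(i)] The measure $X_*(\cH^d|_E)$ is singular a.s.
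\item[(ii)] Suppose also that $E$ is compact and Ahlfors regular, that is, $r^{-d}\cH^d(E\cap B(t,r))$ is bounded away from $0$ and $\infty$ for $t\in E$ and $0<r\le1$. Then $X$ has a continuous version on $E$, and for this version $\lambda_d(X(E))=0$ a.s.
\end{itemize}
\end{corollary}

For the rest of this section we fix $E$ as in Theorem \ref{Th:main} and put
\[
\mu=\cH^d|_E,\qquad \nu=\bY_*\mu .
\]
The first step uses only {\bf (A1)} and the finiteness of $\cH^d(E)$.

\begin{proposition}\label{Prop:carrier}
Almost surely, $\nu$ is carried by a Borel subset of $\R^{d+1}$ of $\sigma$-finite $\cH^d$-measure.
\end{proposition}

\begin{proof}
Let
\[
S_m=\Big\{z\in\R^{d+1}:\limsup_{r\to0}r^{-d}\nu(B(z,r))>1/m\Big\},\qquad S=\bigcup_{m\ge1}S_m .
\]
Each point of $S_m$ is the center of arbitrarily small balls with $r^d\le m\,\nu(B(z,r))$. The $5r$-covering lemma gives $\cH^d(S_m)\le C_d\,m\,\nu(\R^{d+1})<\infty$. It remains to show that $\nu(S^c)=0$ a.s. Whether $z\in S$ can be decided from dyadic radii, so $\{\bY(t)\in S\}$ is jointly measurable in $(\omega,t)$. By Fubini's theorem it is enough to prove $\bP(\bY(t)\in S)=1$ for $\mu$-a.e.\ $t$.

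Since $\cH^d(E)<\infty$, we have $\limsup_{r\to0}r^{-d}\mu(B(t,r))>0$ for $\mu$-a.e.\ $t$; see \cite[2.10.19(2)]{Fed69}. Fix such a point $t$, a constant $a>0$ and radii $r_k\to0$ with $\mu(B(t,r_k))\ge ar_k^d$. For $K>0$ and $K'=(d+1)K$,
\[
\E\,\mu\big\{s\in B(t,r_k):|\bY(s)-\bY(t)|>K'r_k\big\}\le(d+1)\,\eta_1(K)\,\mu(B(t,r_k)).
\]
By Markov's inequality, the event
\[
\nu\big(B(\bY(t),K'r_k)\big)\ge\tfrac12\,ar_k^d
\]
has probability at least $1-2(d+1)\eta_1(K)$ for each $k$. With at least the same probability it occurs for infinitely many $k$, and then $\bY(t)\in S$. Now let $K\to\infty$.
\end{proof}

The next two lemmas use {\bf (A2)}. The first says that composing with $Y$ cannot create Lipschitz pieces. The last paragraph of its proof is the classical argument of \cite[3.1.8]{Fed69}.

\begin{lemma}\label{Lem:Lip}
Let $A\subset\R^d$ be a Borel set and $\sigma:A\to T$ a deterministic Borel map which is not Lipschitz on any compact set of positive measure. Then, almost surely, $Y\circ\sigma$ is not Lipschitz on any Borel set of positive measure.
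\end{lemma}

\begin{proof}
Write $B_n(y)=B(y,2^{-n})\subset\R^d$. For $y\in A$ and an integer $K\ge1$, let $\Lambda_K(y)$ be the event that
\[
\lim_{n\to\infty}2^{nd}\lambda_d\Big(B_n(y)\setminus\big\{y'\in A:|Y(\sigma(y'))-Y(\sigma(y))|\le K2^{-n}\big\}\Big)=0 .
\]
It is jointly measurable in $(\omega,y)$. If $Y\circ\sigma$ is $K$-Lipschitz on a Borel set $F\subset A$, then $\Lambda_K(y)$ holds at every $y\in F$ that is a density point of $F$. By Fubini's theorem it suffices to prove that $\bP(\Lambda_K(y))=0$ for every $K$ and a.e.\ $y\in A$.

Let $y\in A$ be a density point of $A$ with $q:=\bP(\Lambda_K(y))>0$. Choose an integer $L$ with $\eta_2(K/L)<q$, and consider the deterministic sets
\[
D_n=\big\{y'\in A\cap B_n(y):\rho(\sigma(y'),\sigma(y))>L2^{-n}\big\}.
\]
We claim that $2^{nd}\lambda_d(D_n)\to0$. If not, this quantity is bounded below along a subsequence. For $n$ in that subsequence let
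\[
V_n=\frac{\lambda_d\{y'\in D_n:|Y(\sigma(y'))-Y(\sigma(y))|\le K2^{-n}\}}{\lambda_d(D_n)} .
\]
Then $\E V_n\le\eta_2(K/L)$, while $V_n\to1$ on $\Lambda_K(y)$. Fatou's lemma gives $q\le\eta_2(K/L)$, a contradiction. Consequently there is $n_0$ such that for all $n\ge n_0$,
\begin{equation}\label{e:dens}
\lambda_d\Big(B_n(y)\setminus\big\{y'\in A:\rho(\sigma(y'),\sigma(y))\le L2^{-n}\big\}\Big)\le2^{-d-2}\lambda_d(B_n(y)).
\end{equation}

Let $A_{L,n_0}$ be the Borel set of all $y\in A$ satisfying \eqref{e:dens} for every $n\ge n_0$. We finish by showing that it is null. Take $y_1,y_2\in A_{L,n_0}$ with $0<|y_1-y_2|\le2^{-n_0-1}$, and choose $n\ge n_0$ with $2^{-n-2}<|y_1-y_2|\le2^{-n-1}$. The ball $B_{n+1}(y_1)$ lies in $B_n(y_1)\cap B_n(y_2)$, and the two exceptional sets in \eqref{e:dens} cover at most half of it. A point $y'$ of this ball outside both of them gives
\[
\rho(\sigma(y_1),\sigma(y_2))\le2L2^{-n}\le8L|y_1-y_2| .
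\]
So $\sigma$ is Lipschitz on every subset of $A_{L,n_0}$ of small diameter. By hypothesis, $\lambda_d(A_{L,n_0})=0$.
\end{proof}

\begin{lemma}\label{Lem:graph}
Let $U:T\to\R^d$ be a deterministic Borel map. Almost surely, for all Lipschitz functions $g:\R^d\to\R$ simultaneously, the measure $U_*\big(\mu|_{\{Y=g\circ U\}}\big)$ is singular.
\end{lemma}

\begin{proof}
Let $m=U_*\mu$, and disintegrate $\mu=\int\mu_y\,m(dy)$. Here $(\mu_y)$ is a Borel probability kernel and $\mu_y(U^{-1}\{y\})=1$ for $m$-a.e.\ $y$. Choose a Borel set $A_0\subset\R^d$ such that $m$ is equivalent to $\lambda_d$ on $A_0$ and singular on its complement.

The set $\{(y,t)\in A_0\times T:\mu_y(\{t\})>0\}$ is Borel and has countable sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, it is the union of the graphs of countably many Borel maps $\sigma_j:A_j\to T$, $j\ge1$, with Borel domains $A_j\subset A_0$. If some $\sigma_j$ were Lipschitz on a compact set $F\subset A_j$ of positive measure, then
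\[
\cH^d(E\cap\sigma_j(F))\ge\int_F\mu_y(\{\sigma_j(y)\})\,m(dy)>0,
\]
although $E$ is purely $d$-unrectifiable. Lemma \ref{Lem:Lip} therefore applies to every $\sigma_j$. Almost surely,
\begin{equation}\label{e:a}
\lambda_d\{y\in A_j:Y(\sigma_j(y))=g(y)\}=0\quad\text{for all $j\ge1$ and all Lipschitz $g$}.
\end{equation}
By {\bf (A2)}, $\bP(Y(s)=Y(t))=0$ whenever $s\ne t$. Hence, almost surely,
\begin{equation}\label{e:b}
(\mu_y\otimes\mu_y)\{(s,t):s\ne t,\ Y(s)=Y(t)\}=0\quad\text{for $m$-a.e.\ $y$}.
\end{equation}

Fix a realization satisfying \eqref{e:a} and \eqref{e:b}, and a Lipschitz function $g$. The measure in the statement is $w\,dm$, where $w(y)=\mu_y\{t:Y(t)=g(y)\}$. For $y$ as in \eqref{e:b}, the restriction of $\mu_y$ to any level set of $Y$ is a multiple of a point mass. So for $m$-a.e.\ $y\in A_0$, the inequality $w(y)>0$ forces $y\in A_j$ and $Y(\sigma_j(y))=g(y)$ for some $j\ge1$. By \eqref{e:a}, $w=0$ $m$-a.e.\ on $A_0$, and $w\,dm$ is singular.
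\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By a \emph{coordinate graph} we mean a subset of $\R^{d+1}$ obtained from $\Gamma_g=\{(y,g(y)):y\in\R^d\}$, with $g$ Lipschitz, by permuting the coordinates.

\smallskip
{\bf Claim.} Almost surely, the restriction of $\nu$ to every coordinate graph is carried by an $\cH^d$-null set.
\smallskip

Since the $Y_i$ are i.i.d., we need only consider the graphs $\Gamma_g$. The part of $\Gamma_g$ above a Lebesgue null set is $\cH^d$-null. It is thus enough to show that
\[
\Omega'=\big\{\pi_*(\nu|_{\Gamma_g})\text{ is not singular for some Lipschitz }g\big\}
\]
has probability zero. The pairs $(\nu,g)$ with this property form a Borel subset of the product of two Polish spaces, the finite measures on $\R^{d+1}$ and $C(\R^d)$. Its projection on the first factor is analytic. So $\Omega'$ is measurable for the completion of $\bP$, and we may use Fubini's theorem.

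Fix the realization of $U=(Y_1,\dots,Y_d)$, which is a Borel map on $T$. Then
\[
\pi_*(\nu|_{\Gamma_g})=U_*\big(\mu|_{\{Y_{d+1}=g\circ U\}}\big).
\]
The field $Y_{d+1}$ is independent of $U$. By Lemma \ref{Lem:graph} the corresponding section of $\Omega'$ is null, which proves the Claim.

Now fix a realization of $\bY$ for which the Claim and Proposition \ref{Prop:carrier} hold. Split the carrier $S$ of $\nu$ as $S_r\cup S_u$. Up to an $\cH^d$-null set, $S_r$ is covered by countably many $C^1$ hypersurfaces \cite[3.2.29]{Fed69}, hence by countably many coordinate graphs. By the Claim, $\nu$ is carried by $N\cup S_u$ for some set $N$ with $\cH^d(N)=0$. Theorem \ref{Th:BF} gives $\lambda_d(\pi O(N\cup S_u))=0$ for almost every $O$. For such $O$ the measure $X_*\mu=(\pi O)_*\nu$ is singular. Since $O$ is independent of $\bY$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co:main}]
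The field $Y=X_1$ satisfies {\bf (A1)} and {\bf (A2)}, and $O\bY$ has the same law as $\bY$. So the field \eqref{e:X} has the law of $(X_1,\dots,X_d)$. This proves (i).

For (ii), regularity implies that $E\cap B(t,r)$ is covered by $C\e^{-d}$ balls of radius $\e r$ when $0<\e<1$. Dudley's entropy bound \cite[Chapter 11]{LT} then provides a continuous version on $E$ with
\begin{equation}\label{e:osc}
\E\sup_{s\in E\cap B(t,r)}|X(s)-X(t)|^{2d}\le Cr^{2d},\qquad t\in E,\ 0<r\le1 .
\end{equation}
Let $\{t_{n,i}\}_i$ be a maximal $2^{-n}$-separated subset of $E$. Put
\[
E_{n,i}=E\cap B(t_{n,i},2^{-n}),\qquad \xi_{n,i}=2^n\sup_{s\in E_{n,i}}|X(s)-X(t_{n,i})|,\qquad W_n=2^{-nd}\sum_i\xi_{n,i}^{2d}.
\]
By \eqref{e:osc}, $\sup_n\E W_n<\infty$, so $W=\liminf_nW_n$ is finite a.s.

Let $H\subset E$ be compact, and let $H_n$ be its $2^{1-n}$-neighborhood. At most $C2^{nd}\mu(H_n)$ of the sets $E_{n,i}$ meet $H$. By the Cauchy--Schwarz inequality,
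\[
\lambda_d(X(H))\le C\sum_{i:\,E_{n,i}\cap H\ne\emptyset}2^{-nd}\xi_{n,i}^d\le C\mu(H_n)^{1/2}W_n^{1/2}.
\]
Hence, almost surely, $\lambda_d(X(H))\le C\mu(H)^{1/2}W^{1/2}$ for all compact $H\subset E$. If $X_*\mu$ is singular and $\lambda_d(X(E))>0$, there is a compact set $F\subset X(E)$ with $\lambda_d(F)>0$ and $X_*\mu(F)=0$. The set $H=\{t\in E:X(t)\in F\}$ then violates this bound. Together with (i), this proves (ii).
\end{proof}

\section{Examples of random fields}\label{sec:ex}

Assumptions {\bf (A1)} and {\bf (A2)} hold whenever $(Y(s)-Y(t))/\rho(s,t)$ has a fixed law with no atom at zero. Our first example is of this kind.

\subsection{Isonormal and stable processes}

Let $1\le p\le2$ and $T=L^p[0,1]$ with its norm. Let $Y(v)$ be the integral of $v$ against a symmetric $p$-stable random measure \cite[Chapter 3]{ST}. Thus $Y$ is linear and
\[
\E\, e^{iY(v)}=\exp(-\|v\|_p^p).
\]
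We call the field $X$ in \eqref{e:X} the \emph{$p$-stable projection}. For $p=2$ it has, up to a constant factor, the law of $d$ independent isonormal processes. On $\ell^2$ this is $X(v)=\sum_jv_jG_j$, with independent standard Gaussian vectors $G_j\in\R^d$.

We record a fact valid for every linear field $Y$ satisfying {\bf (A2)}: if $e_1,\dots,e_d$ are linearly independent, then
\begin{equation}\label{e:rank}
\det\big(X(e_1),\dots,X(e_d)\big)\ne0\quad\text{a.s.}
\end{equation}
Indeed, the vector $(Y(e_i))_{i\le d}$ lies in a given proper subspace of $\R^d$ with probability zero. The matrix $(Y_k(e_i))$ has $d+1$ independent rows with this law, so its rank is $d$ a.s. Its range almost surely does not contain the uniformly distributed line $\ker(\pi O)$.

\begin{theorem}\label{Th:Lp}
Let $1<p\le2$, let $X$ be the $p$-stable projection, and let $E\subset L^p[0,1]$ be a Borel set with $\cH^d(E)<\infty$. Almost surely,
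\[
X_*(\cH^d|_{E_r})\ll\lambda_d\qquad\text{and}\qquad X_*(\cH^d|_{E_u})\perp\lambda_d .
\]
In particular, $E$ is purely $d$-unrectifiable if and only if $X_*(\cH^d|_E)$ is singular a.s. If $p=2$ and $E$ is compact and Ahlfors regular, this is also equivalent to $\lambda_d(X(E))=0$ a.s., for the version of $X$ that is continuous on $E$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{Th:main} and Corollary \ref{Co:main}, only the assertion on $E_r$ needs proof. Up to a null set, $E_r$ is covered by countably many sets $f(A)$ with $A\subset\R^d$ compact and $f$ bi-Lipschitz \cite{Kir}. It therefore suffices to show that $(X\circ f)_*(\lambda_d|_A)\ll\lambda_d$ a.s.\ for each such $f$.

Extend $f$ to a Lipschitz map from $\R^d$ to $L^p$ \cite{JLS}. Since $L^p$ is reflexive, $f$ is differentiable a.e., and its partial derivatives $\partial_if$ are its distributional derivatives \cite[Chapters 5 and 6]{BL}. At every density point of $A$ where $f$ is differentiable, the lower Lipschitz bound makes $\partial_1f,\dots,\partial_df$ linearly independent.

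Because $p>1$, we have $\E|X(v)|\le C\|v\|_p$. So $X$ is a bounded operator into $L^1(\Omega;\R^d)$ and commutes with Bochner integrals. For each $\varphi\in C_c^1(\R^d)$ this gives
\[
\int X(f(y))\,\partial_i\varphi(y)\,dy=-\int X(\partial_if(y))\,\varphi(y)\,dy\quad\text{a.s.}
\]
The functions $X\circ f$ and $X\circ\partial_if$ are locally integrable a.s. Using countably many $\varphi$, we find that almost surely $u=X\circ f$ belongs to $W^{1,1}_{\rm loc}(\R^d;\R^d)$, with $\partial_iu=X\circ\partial_if$. By \eqref{e:rank} and Fubini's theorem, almost surely $\det Du\ne0$ a.e.\ on $A$.

Outside a subset of $A$ of arbitrarily small measure, $u$ and $Du$ agree with a $C^1$ map and its derivative \cite[Section 6.6]{EG}. The inverse function theorem now shows that $A\cap u^{-1}(N)$ is null for every null set $N$.
\end{proof}

\begin{remark}\label{Rem:L1}
For $p=1$ the assertion on $E_u$ remains true, but the one on $E_r$ fails. The map $t\mapsto\mathbf 1_{[0,t]}$ is an isometry of $[0,1]$ into $L^1$. For $d=1$ its composition with $X$ is a random multiple of a symmetric Cauchy process. That process does not hit points, so its range is null.
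\end{remark}

\subsection{Anisotropic Gaussian fields}

Let $T=[0,1]^N$ and $\rho(s,t)=\sum_j|s_j-t_j|^{\alpha_j}$, where $0<\alpha_j<1$ and $\sum_j\alpha_j^{-1}=d$. Then $\cH^d$ is comparable to $\lambda_N$, and $T$ is Ahlfors regular.

The space $T$ is also purely $d$-unrectifiable. Let $f:A\to T$ be Lipschitz, let $y\in A$ be a density point of $A\subset\R^d$, and fix $\e\in(0,1)$. If $y'\in A$ and $r=|y'-y|$ is small, then $y$ and $y'$ are joined by a chain in $A$ of at most $2/\e$ steps, each of length at most $3\e r$. Hence
\[
|f_j(y')-f_j(y)|\le C\e^{1/\alpha_j-1}r^{1/\alpha_j}\qquad\text{for every }j.
\]
So $\rho(f(y'),f(y))=o(|y'-y|)$ at a.e.\ $y\in A$, and Vitali's covering theorem gives $\cH^d(f(A))=0$.

By Corollary \ref{Co:main}, a continuous centered Gaussian field with $d$ i.i.d.\ components and canonical metric comparable to $\rho$ has a range of measure zero. Under additional structural assumptions, \cite{DMX} proves the stronger statement that each point is polar. The absence of volume in the critical dimension is thus an instance of the projection theorem.

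\section{Projections of unrectifiable sets in Banach spaces}\label{sec:banach}

In this section $\fB$ is an infinite-dimensional separable real Banach space. We write $L^0$ for the space of real random variables on a probability space, with the topology of convergence in probability. We say that $\fB$ \emph{embeds in $L^0$} if it is linearly homeomorphic to a subspace of such a space.

\begin{definition}
A random projection of $\fB$ on $\R^d$ is a continuous linear map $X:\fB\to L^0(\Omega;\R^d)$ such that, for some $e_1,\dots,e_d\in\fB$, the matrix $(X(e_1),\dots,X(e_d))$ is invertible with positive probability. It has the Besicovitch--Federer property if $X_*(\cH^d|_E)$ is singular a.s.\ for every purely $d$-unrectifiable Borel set $E\subset\fB$ with $\cH^d(E)<\infty$.
\end{definition}

The rank condition only excludes degenerate maps such as $X=0$. Every random bounded operator of rank $d$ is a random projection. A bounded operator sends $\cH^d$-null sets to null sets, so for it $X_*(\cH^d|_E)$ is singular exactly when $\lambda_d(X(E))=0$.

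\begin{theorem}\label{Th:class}
For each $d\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] Some random projection of $\fB$ on $\R^d$ has the Besicovitch--Federer property.
\item[(ii)] The space $\fB$ embeds in $L^0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof that (ii) implies (i)]
Let $Z:\fB\to L^0$ be an embedding. Since $Z$ is continuous, the variables $Z(v)$ with $\|v\|=1$ are bounded in probability. So there are $a_j>0$ with
\[
\bP\big(a_j|Z(v)|>2^{-j}\big)\le2^{-j}\qquad\text{for }\|v\|=1,\ j\ge1 .
\]
Since the inverse of $Z$ is continuous, there is $c\in(0,1)$ with $\bP(|Z(v)|>c)\ge c$ for all unit vectors $v$.

Take independent copies $Z_j$ of $Z$ and, independently of them, independent standard normal variables $g_j$. Set
\[
Y(v)=\sum_{j\ge1}a_jg_jZ_j(v).
\]
For each $v$ the series converges a.s., by the Borel--Cantelli lemma, and $Y$ is linear.

Let $\|v\|=1$ and $n\ge1$. The sum of the first $n$ terms is bounded in probability, uniformly in $v$. Outside an event of probability at most $2^{-n}$, the remainder is bounded by $\sum_{j>n}2^{-j}|g_j|$. This gives {\bf (A1)}.

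Given $(Z_j)$, the variable $Y(v)$ is centered normal. Outside an event of probability at most $(1-c)^n$, its standard deviation is at least $c\min_{j\le n}a_j$. Therefore
\[
\bP(|Y(v)|\le\e)\le(1-c)^n+\frac{\e}{c\min_{j\le n}a_j},
\]
which gives {\bf (A2)}. The field $X$ in \eqref{e:X} is a random projection by {\bf (A1)} and \eqref{e:rank}. It has the Besicovitch--Federer property by Theorem \ref{Th:main}.
\end{proof}

For the converse we perturb a flat piece by jumps at all scales, in directions that $X$ hardly sees. The idea of using such a graph comes from the counterexamples in \cite{DP,BCW}.

\begin{proof}[Proof that (i) implies (ii)]
Suppose that $\fB$ does not embed in $L^0$. Let $X$ be any random projection, with $e_1,\dots,e_d$ as in the definition. These vectors are linearly independent. Put $\iota(y)=\sum_iy_ie_i$ for $y\in\R^d$, and choose a bounded operator $P:\fB\to\R^d$ with $P\iota=\mathrm{id}$.

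The restriction of $X$ to $\ker P$ is not an embedding. Otherwise $v\mapsto(Pv,X(v-\iota Pv))$ would embed $\fB$ in $L^0(\Omega;\R^{2d})$, which is the space $L^0$ over $\Omega\times\{1,\dots,2d\}$. Hence there are unit vectors $v_n\in\ker P$ with $X(v_n)\to0$ in probability. After passing to a subsequence,
\begin{equation}\label{e:sum}
\sum_n|X(v_n)|<\infty\quad\text{a.s.}
\end{equation}
For $u\in[0,1)$ let $b_n(u)\in\{0,1\}$ be the parity of $\lfloor4^nu\rfloor$, that is, of the $n$th digit of $u$ in base $4$. Define
\[
w(u)=\sum_{n\ge1}4^{-n}b_n(u)v_n,\qquad\sigma(y)=\iota(y)+w(y_1),\qquad E=\sigma\big([0,1)^d\big).
\]
Since $P\sigma=\mathrm{id}$, the Borel map $\sigma$ is injective and $E$ is a Borel set. The image of a half-open $4$-adic cube of side $4^{-n}$ has diameter at most $C4^{-n}$. As $P$ is Lipschitz, we obtain
\begin{equation}\label{e:comp}
C^{-1}\lambda_d(F)\le\cH^d(\sigma(F))\le C\lambda_d(F)\qquad\text{for measurable }F\subset[0,1)^d .
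\end{equation}
In particular $0<\cH^d(E)<\infty$. The following two claims show that $X$ does not have the Besicovitch--Federer property.

\smallskip
{\bf Claim 1.} The set $E$ is purely $d$-unrectifiable.
\smallskip

Suppose that $A\subset\R^d$ is Borel, $f:A\to E$ is Lipschitz and $\cH^d(f(A))>0$. Then $f=\sigma\circ Pf$, so $\lambda_d(Pf(A))>0$ by \eqref{e:comp}. By \cite[3.2.2 and 3.2.3]{Fed69}, $Pf$ is bi-Lipschitz on a compact set $A'\subset A$ of positive measure. Thus $\sigma=f\circ(Pf|_{A'})^{-1}$ is Lipschitz on $Pf(A')$, which has positive measure. By Fubini's theorem, $w$ is Lipschitz on a compact set $F\subset[0,1)$ of positive length.

Choose a density point $u\in F$ whose expansion in base $4$ contains every finite word infinitely often. Fix $k\ge1$. For infinitely many $n$, the $n$th digit of $u$ is $1$ and the next $k$ digits are $0$. For such $n$ put $u_n=4^{-n}\lfloor4^nu\rfloor$, so that $0\le u-u_n<4^{-n-k}$. When $n$ is large, $F$ contains a point $u'\in[u_n-4^{-n-k},u_n)$. The first $n-1$ digits of $u'$ are those of $u$, and its $n$th digit is $0$. Hence
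\[
\|w(u)-w(u')\|\ge4^{-n}-\sum_{j>n}4^{-j}=\tfrac23\,4^{-n}\ge\tfrac13\,4^k|u-u'| .
\]
Since $k$ is arbitrary, $w$ is not Lipschitz on $F$. This contradiction proves Claim 1.

\smallskip
{\bf Claim 2.} With positive probability, $X_*(\cH^d|_E)$ is absolutely continuous.
\smallskip

Let $M$ be the matrix with columns $X(e_i)$, and put
\[
\psi(u)=\sum_n4^{-n}b_n(u)X(v_n),\qquad\Phi(y)=My+\psi(y_1).
\]
By linearity and continuity, $X(\sigma(y))=\Phi(y)$ a.s.\ for each $y$. So, almost surely, this identity holds for a.e.\ $y$.

Each $4^{-n}b_n$ is a step function of total variation at most $1$. By \eqref{e:sum}, $\psi$ is a pure jump function of bounded variation, and therefore $\psi'=0$ a.e. Thus $\Phi$ is differentiable a.e., with derivative $M$. If $M$ is invertible, then a.e.\ $y$ lies in one of the sets
\[
G_k=\big\{y:|\Phi(y')-\Phi(y)|\ge|y'-y|/k\ \text{ whenever }|y'-y|<1/k\big\}.
\]
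On each subset of $G_k$ of diameter less than $1/k$, the map $\Phi$ has a Lipschitz inverse. Hence $\Phi^{-1}(N)$ is null for every null set $N$. As $M$ is invertible with positive probability, Claim 2 follows from \eqref{e:comp}.
\end{proof}

\begin{remark}
By a theorem of Aharoni, Maurey and Mityagin \cite{AMM}, condition (ii) holds exactly when $\fB$ is uniformly homeomorphic to a subset of Hilbert space, and it implies that $\fB$ has cotype $2$; see also \cite[Chapter 8]{BL}. So no random projection has the Besicovitch--Federer property in $c_0$, in $C[0,1]$, or in $\ell^p$ and $L^p$ with $2<p<\infty$. Theorem \ref{Th:class} concerns the implication from unrectifiability to singularity. We have proved the opposite implication only in $L^p$, $1<p\le2$; compare Remark \ref{Rem:L1}.
\end{remark}

We finally turn to bounded projections. Let $\cL$ be the Banach space of bounded operators from $\fB$ to $\R^d$. Following \cite{HSY}, a Borel subset of $\cL$ is \emph{prevalent} if some compactly supported probability measure gives full mass to all of its translates. For compact $H\subset\fB$, the function $P\mapsto\lambda_d(P(H))$ is upper semicontinuous on $\cL$. A Borel set $E$ with $\cH^d(E)<\infty$ is $\sigma$-compact up to a null set, so $\{P:\lambda_d(P(E))>0\}$ is a Borel set.

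Call $R\subset\fB$ \emph{weakly $d$-rectifiable} if $F(R)$ is $d$-rectifiable for every $n$ and every bounded operator $F:\fB\to\R^n$. The next result says that such sets are the only obstruction for bounded projections. It follows from Theorem \ref{Th:BF} by exhaustion.

\begin{theorem}\label{Th:prev}
Let $E\subset\fB$ be a Borel set with $\cH^d(E)<\infty$.
\begin{itemize}
\item[(i)] If $E$ contains a weakly $d$-rectifiable Borel set $R$ with $\lambda_d(P_0(R))>0$ for some $P_0\in\cL$, then $\lambda_d(P(E))>0$ for a prevalent set of $P\in\cL$.
\item[(ii)] Otherwise, $\lambda_d(P(E))=0$ for a prevalent set of $P\in\cL$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $P\in\cL$. The set $\Gamma=(P_0,P)(R)\subset\R^d\times\R^d$ is $d$-rectifiable. Let $\pi_1,\pi_2$ be the projections on the two factors. By the area formula, the image of $\Gamma$ under a linear map into $\R^d$ has positive measure if and only if that map is invertible on the approximate tangent planes at a set of points of positive $\cH^d$-measure. This is the case for $\pi_1$. On a plane where $\pi_1$ is invertible, the determinant of $a\pi_1+\pi_2$ is a polynomial of degree $d$ in $a$. Hence $\lambda_d((aP_0+P)(R))>0$ for a.e.\ $a\in\R$. The uniform measure on the segment $\{aP_0:0\le a\le1\}$ therefore proves prevalence.

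(ii) For a bounded operator $F:\fB\to\R^n$, let $R_F$ have maximal $\cH^d$-measure among the Borel subsets of $E$ with $d$-rectifiable image under $F$. It exists because this class is closed under countable unions, and it contains every member of the class up to a null set. In particular $R_{(F,F')}\subset R_F\cap R_{F'}$ up to a null set.

Let $\beta=\inf_F\cH^d(R_F)$. List the coordinates of a minimizing sequence of operators as functionals $\ell_1,\ell_2,\dots$, and rescale them so that $\|\ell_j\|\le2^{-j}$. With $F_n=(\ell_1,\dots,\ell_n)$ we have $\cH^d(R_{F_n})\to\beta$. Put $R=\bigcap_nR_{F_n}$. For every $F$,
\[
\cH^d(R\setminus R_F)\le\cH^d\big(R_{F_n}\setminus R_{(F_n,F)}\big)\le\cH^d(R_{F_n})-\beta\longrightarrow0 .
\]
So $R$ is weakly $d$-rectifiable, and by assumption $\lambda_d(P(R))=0$ for all $P\in\cL$.

Let $E_n=E\setminus R_{F_n}$ and $P\in\cL$. The set $(P,F_n)(E_n)\subset\R^{d+n}$ is purely $d$-unrectifiable. Indeed, the points of $E_n$ sent into a given compact $d$-rectifiable set have a $d$-rectifiable image under $F_n$, so they form a null set by maximality. As $M$ ranges over the $d\times n$ matrices, the row spaces of $(I_d\ \,M)$ form a smooth chart of the Grassmannian of $d$-planes in $\R^{d+n}$. Theorem \ref{Th:BF} thus gives
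\begin{equation}\label{e:aeM}
\lambda_d\big((P+MF_n)(E_n)\big)=0\qquad\text{for a.e.\ }M .
\end{equation}
Let $Q=\sum_ju_j\ell_j$, where the $u_j$ are independent and uniform on $[0,1]^d$. The law of $Q$ has compact support in $\cL$. Condition on $(u_j)_{j>n}$ and apply \eqref{e:aeM} to $P+\sum_{j>n}u_j\ell_j$. This shows that $(P+Q)(E_n)$ is null a.s. Since $E=R\cup\bigcup_nE_n$, we conclude that $\lambda_d((P+Q)(E))=0$ a.s.\ for every $P\in\cL$.
\end{proof}

\end{document}
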